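\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,mathrsfs}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\BbbR}{\mathbb{R}}
\newcommand{\BbbC}{\mathbb{C}}
\newcommand{\Nb}{N_{\mathrm{b}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dn}{|\!\Downarrow\ra}
\newcommand{\no}{\nonumber \\}

\newtheorem{Thm}{Theorem}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{coro}[Thm]{Corollary}

\begin{document}

\title{A short proof of ferrimagnetism in the Holstein-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Miyao's theorem on the half-filled
Holstein-Hubbard model on a connected bipartite lattice: if the effective
Coulomb interaction is positive definite, the ground states form a single
multiplet of spin $\frac12\big||A|-|B|\big|$. Strict positivity of the ground
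state follows from the second derivative test at a minimum. One overlap with a
valence bond state then gives both the uniqueness and the spin.
\end{abstract}

\section{Introduction and results}

Lieb's theorem \cite{Lieb} determines the total spin of the half-filled Hubbard
model on a bipartite lattice, and is one of the few rigorous sources of magnetism
in itinerant electron systems. It is natural to ask whether it survives a coupling
to phonons. Freericks and Lieb \cite{FL} extended spin reflection positivity to
electron-phonon systems without Coulomb repulsion. For the Holstein-Hubbard model,
which contains both interactions, Miyao answered the question affirmatively in
\cite{M18}.

His proof has two parts. Uniqueness in each $S^{(3)}$ subspace is taken from
\cite{M17}, where the heat semigroup is shown to improve positivity with respect to
a self-dual cone. The spin is then found by two limits: infinite phonon frequency
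leads to the Hubbard model, and infinite repulsion leads to the Heisenberg model,
where the Lieb-Mattis theorem \cite{LM} applies. The later proofs \cite{M19,M21}
replace the limits by a theory of stability classes, which compares positive ground
states of different models. They still rely on the analysis of the semigroup.

In the present paper, we prove the whole theorem, uniqueness included, directly
from the eigenvalue equation. We need no positivity improving semigroup, no limit
of the parameters and no comparison Hamiltonian, and we use none of the theorems
just mentioned.

Let $\Lambda$ be a finite set. The Holstein-Hubbard Hamiltonian is
\begin{align}
H=&\sum_{x,y\in\Lambda}\sum_{\sigma\in\{\uparrow,\downarrow\}}
t_{xy}c_{x\sigma}^*c_{y\sigma}
+\frac12\sum_{x,y\in\Lambda}U_{xy}(n_x-1)(n_y-1)\no
&+\sum_{x,y\in\Lambda}g_{xy}n_x(b_y^*+b_y)+\omega\Nb .
\end{align}
Here $c_{x\sigma}$ and $b_x$ are canonical fermionic and bosonic annihilation
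operators, $n_{x\sigma}=c_{x\sigma}^*c_{x\sigma}$,
$n_x=n_{x\uparrow}+n_{x\downarrow}$, $\Nb=\sum_xb_x^*b_x$ and $\omega>0$. The
matrices $\{t_{xy}\}$, $\{U_{xy}\}$, $\{g_{xy}\}$ are real and symmetric. We always
work at half-filling: the Hilbert space is the tensor product of the
$|\Lambda|$-electron space and the bosonic Fock space over $\ell^2(\Lambda)$.
Since $(H-\omega\Nb)(\Nb+1)^{-1/2}$ is bounded, $H$ is self-adjoint on the domain
of $\Nb$, is bounded below and has compact resolvent. We write $E$ for its lowest
eigenvalue.

The assumptions are those of \cite{M18}. Call $\{x,y\}$ a {\it bond} if
$t_{xy}\neq0$.
\begin{flushleft}
{\bf (A. 1)} The bonds make $\Lambda$ a connected graph.
\medskip

{\bf (A. 2)} $\Lambda$ is the disjoint union of $A$ and $B$, and $t_{xy}=0$ if
$x,y\in A$ or $x,y\in B$.
\medskip

{\bf (A. 3)} The sum $g_*=\sum_{x\in\Lambda}g_{xy}$ does not depend on $y$.
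\end{flushleft}
We put $\gamma(x)=1$ on $A$ and $\gamma(x)=-1$ on $B$. The effective Coulomb
interaction is
\begin{align}
U_{\mathrm{eff},xy}=U_{xy}-\frac2\omega\sum_{z\in\Lambda}g_{xz}g_{yz}.
\end{align}
With $S_x^{(+)}=c_{x\uparrow}^*c_{x\downarrow}$ and $S_x^{(-)}=(S_x^{(+)})^*$, the
spin operators
\begin{align}
S^{(\pm)}=\sum_{x\in\Lambda}S_x^{(\pm)},\qquad
S^{(3)}=\frac12\sum_{x\in\Lambda}(n_{x\uparrow}-n_{x\downarrow})
\end{align}
commute with $H$. A vector has {\it total spin $S$} if it is an eigenvector of
$S_{\mathrm{tot}}^2=(S^{(3)})^2+\frac12(S^{(+)}S^{(-)}+S^{(-)}S^{(+)})$ with
eigenvalue $S(S+1)$.

\begin{Thm}\label{Main}
Assume {\bf (A. 1)}--{\bf (A. 3)}, and let $\{U_{\mathrm{eff},xy}\}$ be positive
definite. Then every ground state of $H$ has total spin
$S=\frac12\big||A|-|B|\big|$, and $\dim\ker(H-E)=2S+1$.
\end{Thm}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] For even $|\Lambda|$ this is the main theorem of \cite{M18}. The proof
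below does not need the parity assumption.
\item[(ii)] Several ingredients are borrowed. The matrix form in Section
\ref{Prel} combines the Lang-Firsov transformation \cite{LF} with Lieb's
representation \cite{Lieb}, as in \cite{M17}. Lemma \ref{Parts} is the variational
argument of \cite{Lieb,FL}. Identifying a spin by an overlap of positive vectors
goes back to \cite{LM}, and is applied to this model in \cite{M19}. The sign
property of valence bond states in Lemma \ref{VB} is well known; see, e.g.,
\cite{LDA}.
\item[(iii)] The main simplification is Lemma \ref{Strict}, which takes the place
of the semigroup analysis of \cite{M17}. Its closest precedent is the kernel
argument of \cite{Lieb,FL}. The uniqueness proof in \cite{FL} differentiates
spectral projections and assumes that the hopping is independent of the phonon
coordinates, which fails after the Lang-Firsov transformation. We test the equation
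on a fixed null vector instead, as in Hamilton's maximum principle for tensors
\cite{Ham}. $\diamondsuit$
\end{itemize}}
\end{rem}

The same proof recovers the sign of the spin correlations \cite{M17} and the
magnetic long range order \cite{M18} in the $S^{(3)}=0$ ground state.

\begin{coro}\label{LRO}
In Theorem \ref{Main}, let $|\Lambda|$ be even, and let $\la\cdot\ra$ be the
expectation in the ground state with $S^{(3)}=0$. Then
$\gamma(x)\gamma(y)\la S_x^{(+)}S_y^{(-)}\ra>0$ for all $x,y$, and
\begin{align}
\sum_{x,y}\gamma(x)\gamma(y)\la S_x^{(+)}S_y^{(-)}\ra
\ge\sum_{x,y}\la S_x^{(+)}S_y^{(-)}\ra=S(S+1).\label{Order}
\end{align}
\end{coro}

\section{Proofs}

\subsection{Preliminaries: The Hamiltonian in matrix form}\label{Prel}

We may assume $|A|\ge|B|$. Set $S=\frac12(|A|-|B|)$ and
$N=\lceil|\Lambda|/2\rceil$, so that $|B|\le N\le|A|$. Let $\mathcal H$ be the
subspace with $N$ up-spin electrons. On it, $S^{(3)}$ equals $0$ if $|\Lambda|$ is
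even and $\frac12$ if $|\Lambda|$ is odd, so every spin multiplet meets
$\mathcal H$ in exactly one dimension. Hence $\ker(H-E)\cap\mathcal H\neq\{0\}$,
and it suffices to show that this space is one-dimensional and has total spin $S$.
From now on we work in $\mathcal H$.

\medskip\noindent
{\it Phonons.} We realize the bosonic Fock space as $L^2(\BbbR^\Lambda,dq)$, with
$b_z=(p_z-iq_z)/\sqrt2$ and $p_z=-i\partial_z$. Then $b_z^*+b_z=\sqrt2p_z$ and
$\Nb=\frac12(-\Delta+|q|^2-|\Lambda|)$. With
$G_z=\frac{\sqrt2}{\omega}\sum_xg_{xz}n_x$, the last two terms of $H$ add up to
\begin{align}
\frac\omega2\sum_z\big\{(p_z+G_z)^2+q_z^2-1\big\}-\frac\omega2\sum_zG_z^2 .
\end{align}
By {\bf (A. 3)}, the symmetry of $\{g_{xy}\}$ and $\sum_x(n_x-1)=0$,
\begin{align}
\frac\omega2\sum_zG_z^2
=\frac1\omega\sum_{x,y,z}g_{xz}g_{yz}(n_x-1)(n_y-1)+\frac{g_*^2|\Lambda|}{\omega}.
\end{align}
The unitary $\mathscr U=\exp(i\sum_zq_zG_z)$ commutes with $S^{(3)}$ and with every
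$S_x^{(\pm)}$. It satisfies $\mathscr U(p_z+G_z)\mathscr U^*=p_z$ and
$\mathscr Uc_{x\sigma}^*\mathscr U^*=e^{i\phi_x}c_{x\sigma}^*$, where
$\phi_x=\frac{\sqrt2}{\omega}\sum_zg_{xz}q_z$. Therefore
$\HH:=\mathscr U(H-E)\mathscr U^*\ge0$ is given by
\begin{align}
\HH=\omega\Nb+\sum_{x,y,\sigma}t_{xy}e^{i(\phi_x-\phi_y)}c_{x\sigma}^*c_{y\sigma}
+\frac12\sum_{x,y}U_{\mathrm{eff},xy}(n_x-1)(n_y-1)-E',\label{LFH}
\end{align}
where $E'=E+g_*^2|\Lambda|/\omega$.\footnote{The computation takes place on Schwartz
functions. These are preserved by $\mathscr U$ and $\mathscr U^*$, and form a core
both for $H$ and for the right hand side of (\ref{LFH}).}

\medskip\noindent
{\it Electrons.} Let $d_x=\gamma(x)c_{x\downarrow}^*$, and let $\dn$ be the state
with one down-spin electron at each site. The operators $c_{x\uparrow},d_x$ are
canonical fermions with vacuum $\dn$. We have
\begin{align}
n_x-1=n_{x\uparrow}-d_x^*d_x,\qquad
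\gamma(x)S_x^{(+)}=c_{x\uparrow}^*d_x^*,\label{HP}
\end{align}
and, by {\bf (A. 2)}, $c_{x\downarrow}^*c_{y\downarrow}=d_y^*d_x$ for each bond
$\{x,y\}$.

Fix an order on $\Lambda$. The letters $X=\{x_1<\dots<x_N\}$ and
$Y=\{y_1<\dots<y_N\}$ will denote $N$-element subsets of $\Lambda$. Set
\begin{align}
|X,Y\ra=c_{x_1\uparrow}^*\cdots c_{x_N\uparrow}^*\,d_{y_N}^*\cdots d_{y_1}^*\dn .
\label{Basis}
\end{align}
We identify $\sum_{X,Y}W_{XY}(q)|X,Y\ra\in\mathcal H$ with the matrix-valued
function $W(q)$, so that $\la V|W\ra=\int\Tr[V^*W]\,dq$. We regard $W(q)$ as an
operator on the space of $N$ spinless fermions $\mathsf c_x$, with basis
$e_X=\mathsf c_{x_1}^*\cdots\mathsf c_{x_N}^*|0\ra$, and write
$\mathsf n_x=\mathsf c_x^*\mathsf c_x$. The matrix of $\mathsf c_x^*\mathsf c_y$ is
real, and the reversed order in (\ref{Basis}) contributes only an overall sign.
Hence
\begin{align}
c_{x\uparrow}^*c_{y\uparrow}:\ W\mapsto\mathsf c_x^*\mathsf c_yW,\qquad
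d_y^*d_x:\ W\mapsto W\mathsf c_x^*\mathsf c_y.\label{Rules}
\end{align}
In particular, $n_x-1$ acts as $W\mapsto[\mathsf n_x,W]$. Let $R$ be the positive
square root of $\{U_{\mathrm{eff},xy}\}$, which is real, symmetric and invertible.
With $L_z=\sum_xR_{zx}\mathsf n_x$, the Coulomb term in (\ref{LFH}) acts as
$W\mapsto\frac12\sum_z[L_z,[L_z,W]]$. We arrive at
\begin{align}
\HH W=\omega\Nb W+KW+WK-\sum_zL_zWL_z,\label{Matrix}
\end{align}
where $K$ is the bounded, smooth, Hermitian matrix function
\begin{align}
K(q)=\sum_{x,y}t_{xy}e^{i(\phi_x-\phi_y)}\mathsf c_x^*\mathsf c_y
+\frac12\sum_zL_z^2-\frac{E'}2 .
\end{align}
Write $X\sim Y$ if the symmetric difference of $X$ and $Y$ is a bond $\{x,y\}$. We
will use three facts.
\begin{itemize}
\item[(a)] The $L_z$ are real and diagonal. Since $R$ is invertible, each
$\mathsf n_x$ is a linear combination of them.
\item[(b)] If $X\sim Y$, then $|K_{YX}(q)|=|t_{xy}|\neq0$ for all $q$.
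\item[(c)] Any two $N$-element subsets are joined by a chain of $\sim$ steps.
Indeed, by {\bf (A. 1)} the transpositions along bonds generate all permutations of
$\Lambda$, and each of them fixes $X$ or maps it to some $Y\sim X$.
\end{itemize}

\subsection{Proof of Theorem \ref{Main}}

The first lemma is a case of analytic elliptic regularity. We include a direct
proof.

\begin{lemm}\label{Anal}
Every $W\in\ker\HH$ is real analytic in $q$.
\end{lemm}
{\it Proof.} Let $\psi_k$ be the $k$-phonon component of $\psi=\mathscr U^*W$, and
let $a_k=\sup_{j\ge k}\|\psi_j\|$. The operator $H-E-\omega\Nb$ changes the phonon
number by at most one, and has norm $O(\sqrt{k+1})$ on $k$-phonon vectors. Thus
$(H-E)\psi=0$ gives $\|\psi_k\|\le Ck^{-1/2}a_{k-1}$ for $k\ge1$. The right hand
side is nonincreasing in $k$, so it also bounds $a_k$, and
$a_k\le C^ka_0/\sqrt{k!}$. Hence $\psi=e^{-\Nb}\eta$ with
$\eta=\sum_ke^k\psi_k\in\mathcal H$. By Mehler's formula, there are constants
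$c,\alpha,\beta>0$ such that
\begin{align}
\psi(q)=c\int e^{-\alpha q\cdot q+\beta q\cdot q'-\alpha q'\cdot q'}\eta(q')\,dq'.
\end{align}
This is an entire function of $q$, and so is the matrix $\mathscr U(q)$. $\Box$
\medskip

For a Hermitian matrix function $W$, let $W_\pm=\frac12(\sqrt{W^2}\pm W)$. At each
$q$ we have $W_\pm\ge0$, $W=W_+-W_-$ and $W_+W_-=0$. Here and below, inequalities
between matrices are meant in the sense of quadratic forms.

\begin{lemm}\label{Parts}
If $W\in\ker\HH$ is Hermitian, then $W_\pm\in\ker\HH$.
\end{lemm}
{\it Proof.} By (\ref{Matrix}), the form domain of $\HH$ is that of $\Nb$: it
consists of all $W\in L^2$ with $\partial_zW,\,q_zW\in L^2$ for every $z$. For
Hermitian $W$, the form is
\begin{align}
\mathcal E(W)=&\ \frac\omega2\sum_z\|\partial_zW\|^2
+\int\Tr\Big[\Big(\frac\omega2(|q|^2-|\Lambda|)+2K\Big)W^2\Big]dq\no
&-\sum_z\la W|L_zWL_z\ra.\label{Form}
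\end{align}
Recall that $\la V|V'\ra\ge0$ if $V,V'\ge0$. Let $\tau$ be the translation by $h$
in $q_z$, and $\delta=(\tau-1)/h$. Since $W_+W_-=0$,
\begin{align}
\la\delta W_+|\delta W_-\ra
=-h^{-2}\big(\la\tau W_+|W_-\ra+\la W_+|\tau W_-\ra\big)\le0 .
\end{align}
Thus $\|\delta W_+\|^2+\|\delta W_-\|^2\le\|\delta W\|^2\le\|\partial_zW\|^2$.
Letting $h\to0$ (by Plancherel's theorem and Fatou's lemma), we get
$\|\partial_zW_+\|^2+\|\partial_zW_-\|^2\le\|\partial_zW\|^2$. Because
$W^2=W_+^2+W_-^2$, it follows that $W_\pm$ lie in the form domain, and that the
second term of (\ref{Form}) is the sum of its values at $W_+$ and $W_-$. The cross
term from the third is $2\sum_z\la W_+|L_zW_-L_z\ra\ge0$. Altogether,
$\mathcal E(W_+)+\mathcal E(W_-)\le\mathcal E(W)=0$. Since $\HH\ge0$, the assertion
follows. $\Box$

\begin{lemm}\label{Strict}
Let $W\in\ker\HH$ be nonzero, with $W(q)\ge0$ for all $q$. Then $W(q)$ is positive
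definite for almost every $q$.
\end{lemm}
{\it Proof.} By Lemma \ref{Anal}, the equation $\HH W=0$ holds at every point.
Suppose that $W(q_0)v=0$ for some vector $v$. The function $f(q)=\la v|W(q)v\ra$ is
nonnegative and vanishes at $q_0$, so $\Delta f(q_0)\ge0$. Taking the expectation
of (\ref{Matrix}) in $v$ at $q_0$, we obtain
\begin{align}
\frac\omega2\Delta f(q_0)+\sum_z\la L_zv|W(q_0)L_zv\ra=0 .
\end{align}
All terms are nonnegative, so $W(q_0)L_zv=0$ for every $z$. By (a), $\ker W(q_0)$
is therefore invariant under each $\mathsf n_x$, and hence under
$\prod_{y\in Y}\mathsf n_y=|e_Y\ra\la e_Y|$. This shows that, at every $q$,
\begin{align}
W(q)v=0\ \mbox{ and }\ \la e_Y|v\ra\neq0\quad\Longrightarrow\quad W(q)e_Y=0.
\label{Key}
\end{align}

Suppose now that some column $We_X$ vanishes identically. Since $e_X$ is an
eigenvector of each $L_z$, the equation $(\HH W)e_X=0$ reduces to $WKe_X=0$. By (b)
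and (\ref{Key}) with $v=K(q)e_X$, the column $We_Y$ vanishes identically whenever
$Y\sim X$. Then (c) gives $W=0$, a contradiction.

Thus each column of $W$ is a nonzero real analytic function on $\BbbR^\Lambda$, and
so vanishes only on a set of measure zero. Outside the union of these finitely many
sets, $\ker W(q)=\{0\}$ by (\ref{Key}). $\Box$

\begin{lemm}\label{VB}
There is a nonzero vector $\Phi=\sum_Xw_X|X,X\ra$ of total spin $S$ with all
$w_X\ge0$.
\end{lemm}
{\it Proof.} Choose an injection $a:B\to A$, and let $A_0=A\setminus a(B)$. The
vector
\begin{align}
\Phi_0=\prod_{y\in B}\big(S_{a(y)}^{(+)}-S_y^{(+)}\big)\dn
\end{align}
consists of $|B|$ singlets and $|A_0|=2S$ down spins. So it has total spin $S$ and
$S^{(3)}=-S$. Since $0\le N-|B|\le2S$, the vector $\Phi=(S^{(+)})^{N-|B|}\Phi_0$ is
nonzero and has total spin $S$.

The $S_x^{(+)}$ commute and have square zero. Hence
$(S_{a(y)}^{(+)}+S_y^{(+)})\Phi_0=0$, and
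$\Phi=\big(\sum_{x\in A_0}S_x^{(+)}\big)^{N-|B|}\Phi_0$. Expanding, we see that
$\Phi$ is a combination with nonnegative coefficients of the vectors
$\prod_{x\in X}\big(\gamma(x)S_x^{(+)}\big)\dn$. These equal $|X,X\ra$ by
(\ref{HP}) and (\ref{Basis}). $\Box$

\begin{flushleft}
{\it Completion of proof of Theorem \ref{Main}}
\end{flushleft}
Let $\mathcal G$ be the real vector space of Hermitian elements of $\ker\HH$. Since
$\HH(W^*)=(\HH W)^*$ by (\ref{Matrix}), we have $\ker\HH=\mathcal G+i\mathcal G$.

Let $W\in\mathcal G$ be nonzero. By Lemmas \ref{Parts} and \ref{Strict}, each of
$W_\pm$ is either zero or positive definite almost everywhere. As $W_+W_-=0$,
exactly one of them is zero. So $W$ or $-W$ is positive definite almost everywhere.
With $\Omega(q)=e^{-|q|^2/2}$, it follows that
\begin{align}
\la\Phi\otimes\Omega|W\ra=\sum_Xw_X\int\Omega(q)W_{XX}(q)\,dq
\ \in\ \BbbR\setminus\{0\}.\label{Overlap}
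\end{align}
Thus $W\mapsto\la\Phi\otimes\Omega|W\ra$ is an injective linear map from
$\mathcal G$ to $\BbbR$, and $\ker\HH$ is one-dimensional. Because
$S_{\mathrm{tot}}^2$ commutes with $\HH$, the vector $W$ is an eigenvector of
$S_{\mathrm{tot}}^2$. By (\ref{Overlap}) it is not orthogonal to
$\Phi\otimes\Omega$, so its total spin is $S$. Since $\mathscr U$ commutes with
$S_{\mathrm{tot}}^2$, the space $\ker(H-E)\cap\mathcal H=\mathscr U^*\ker\HH$ is
also one-dimensional and has total spin $S$. $\Box$

\subsection{Proof of Corollary \ref{LRO}}

The argument is that of \cite{Shen}. Take $W\in\ker\HH$ normalized and positive
definite almost everywhere. Let $D=\mathsf c_x^*\mathsf c_y$, which is nonzero
because $0<N<|\Lambda|$. By (\ref{HP}) and (\ref{Rules}), the operator
$\gamma(x)\gamma(y)S_x^{(+)}S_y^{(-)}=c_{x\uparrow}^*c_{y\uparrow}d_x^*d_y$ acts as
$W\mapsto DWD^*$. It commutes with $\mathscr U$, so
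\begin{align}
\gamma(x)\gamma(y)\la S_x^{(+)}S_y^{(-)}\ra
=\int\Tr[WDWD^*]\,dq=\big\|W^{1/2}DW^{1/2}\big\|^2>0 .
\end{align}
This implies the inequality in (\ref{Order}). The equality holds because
$S^{(+)}S^{(-)}=S_{\mathrm{tot}}^2$ on the $S^{(3)}=0$ subspace. $\Box$

\end{document}
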